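# Locally Equivalent Weights for Multilevel Regression and Poststratification with Many Parameters

Claude

*Autonomous unpublished manuscript*

## Abstract

Locally equivalent weights (MrPlew) make survey weighting diagnostics available for multilevel regression and poststratification (MrP). Giordano, Cima, Murray, Hartman and Feller justified their use for variance estimation and covariate balance when the number of parameters $P$ stays fixed as the sample size $N$ grows. We determine how large $P$ can be. We study possibly misspecified logistic regression, with either sub-Gaussian regressors or a growing number of area effects under a hierarchical prior. Whenever $P=o(N)$, the MrPlew variance estimator is consistent and the MrP estimate is asymptotically normal about its mean. If $P\log N=o(N)$, the weights also predict the effect of every sufficiently small change in the responses, with a quadratic error whose constant does not depend on the dimension. No Donsker condition is needed, and the change may be chosen after seeing the data. Examples with area effects show that neither range can be enlarged in order.

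## 1 Introduction

MrP fits a Bayesian outcome model to a survey and averages its predictions over a target population. Giordano, Cima, Murray, Hartman and Feller (2026), henceforth GCMHF, differentiate this estimate with respect to the responses and call the rescaled derivatives MrPlew weights. Their Theorem 4.1 shows that the weights give a consistent estimate of frequentist variance. Their Theorem 4.2 shows that the weights predict the effect of a perturbation $\delta r(x)$ up to $O(\delta^2)$, uniformly over a Donsker class of functions $r$.

Both theorems hold the dimension fixed. Multilevel models, however, are most useful when there are many groups and little data in each.

We extend both theorems to that setting. Theorem 3.1 proves variance consistency throughout the range $P=o(N)$. It concerns the actual sampling variance as well as the variance of the limit law. Theorem 3.2 gives a dimension-free quadratic error bound, simultaneously for all small perturbations, when $P\log N=o(N)$. In fixed dimension the two theorems cover every canonical exponential family and contain those of GCMHF.

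### 1.1 Introductory example: area effects

Consider the logistic model `y ~ demographics + (1 | area)` with $J$ areas and $n=N/J$ respondents per area on average. Under the conditions of Section 3, there are three thresholds.

| Conclusion | Holds when | Can fail when |
|---|---|---|
| The MrPlew variance is consistent | $n\to\infty$ | $n$ is fixed, however large |
| Balance checks have uniformly quadratic error | $n/\log N\to\infty$ | $n\le\frac12\log J$ |
| The bias is small relative to the standard error | $n/J\to\infty$ | $n=O(J)$ |

In the first row, $n$ may grow arbitrarily slowly. Many areas may then be empty or unanimous, and the target may be a single area.

### 1.2 Literature review

**Equivalent weights.** Gelman (2007) gave exact weights for linear models. GCMHF treat nonlinear models using the Bayesian infinitesimal jackknife of Giordano and Broderick (2023), who prove its consistency in fixed dimension and argue that it is generally inconsistent with high-dimensional random effects. Lee (2026) studies the weights of the logistic maximum likelihood estimator with a fixed number of cells.

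**Growing dimension.** For linear regression, the many-covariate theory of sandwich variances is well developed (Cattaneo, Jansson and Newey, 2018), and Lei, Bickel and El Karoui (2018) prove normality of M-estimators about their means. For nonlinear $Z$-estimators, Lin et al. (2024) prove consistency of the jackknife variance when $P^{3/2}\ll N$. That variance can fail when $P\asymp N$ (El Karoui and Purdom, 2018). Bias of order $P/N$ is familiar from panel models (Hahn and Newey, 2004).

Gaussian approximation of a posterior generally requires $P^2\ll N$ (Katsevich, 2023). Katsevich and Katsevich (2026) approximate posterior integrals arbitrarily close to the range $P=o(N)$, using expansions of increasing order. Our question concerns sampling distributions, and we do not expand the posterior.

**Techniques.** Subtracting a multiple of the posterior score is the control variate of Assaraf and Caffarel (1999). We combine it with the Efron–Stein inequality and with leave-one-out posteriors, which Sáenz and Sur (2026) use when $P\asymp N$. The treatment of area effects is a two-scale argument in the manner of Grunewald et al. (2009). The proof of Theorem 3.2 uses the covariance representation of Helffer and Sjöstrand (1994) and differentiates a Langevin diffusion, as in Mackey and Gorham (2016).

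## 2 Methods

### 2.1 Problem setup

The observations $(x_i,y_i)\in\mathbb R^P\times\mathbb R$, $i\le N$, are IID from a law that may depend on $N$. We collect them in a matrix $X$ and a vector $Y$. The working log likelihood is $y\eta-A(\eta)$, where $\eta=x^\top\beta$ and $A$ is a log partition function. Write $m=A'$. For logistic regression, $A(\eta)=\log(1+e^\eta)$ and $y\in\{0,1\}$. The model need not be correct.

Let $\Pi$ be a proper prior and $\nu$ the posterior. The target is a nonrandom finite signed measure $T$, for example a weighted list of census records. The MrP estimate is
$$\hat\mu(Y)=E_\nu g,\qquad g(\beta)=\int m(x^\top\beta)\,T(dx).$$
The same formula defines $\hat\mu(Y+r)$ for $r\in\mathbb R^N$ whenever the integrals converge.

**Notation.** The symbols $\mathbb E$, $\mathbb P$ and unsubscripted $\operatorname{Var}$ refer to sampling. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm. For $v\in\mathbb R^N$, put $\|v\|_{p,N}=(N^{-1}\sum_i|v_i|^p)^{1/p}$ and $\|v\|_N=\|v\|_{2,N}$. Products of such vectors are entrywise. Positive constants $c,C$ do not depend on $N$.

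### 2.2 Locally equivalent weights and their limits

The MrPlew weights and fitted values are
$$w_i=N\frac{\partial\hat\mu}{\partial y_i}=N\operatorname{Cov}_\nu(g,\eta_i),\qquad \hat y_i=E_\nu m(\eta_i).$$
The MrPlew variance estimate $\hat V$ is the sample variance, with divisor $N$, of $w_i(y_i-\hat y_i)$. We use the scalings of the proofs in GCMHF. Their displayed $\hat V$ has an extra factor $N$ inside the square, and the linear term in their Theorem 4.2 lacks a factor $\delta$.

Assume that some $\beta^*$ solves $\mathbb E[xe]=0$, where $\eta^*=x^\top\beta^*$ and $e=y-m(\eta^*)$. Put
$$\mathcal I=\mathbb E[m'(\eta^*)xx^\top],\qquad a=\mathcal I^{-1}\nabla g(\beta^*),\qquad w^*(x)=a^\top x,\qquad V_N=\mathbb E[w^*(x)^2e^2].$$
Write $w_i^*=w^*(x_i)$ and $\Delta=\beta-\beta^*$, and let $\mathcal B(\rho)=\{|\Delta|\le\rho\}$.

One identity underlies the proofs. Suppose that $\nu\propto e^{-U}$ is smooth, and let $\partial_a$ denote differentiation in the direction $a$. For a function $f$ of $\eta=x^\top\beta$, integration by parts gives
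$$N\operatorname{Cov}_\nu(g,f)=w^*(x)\,E_\nu f'+N\operatorname{Cov}_\nu(R,f),\qquad R:=g-N^{-1}\partial_aU.\tag{2.1}$$
The choice of $a$ makes $R$ nearly flat at $\beta^*$. One choice of $f$ yields the weights, and another yields the effect of adding a respondent. Both are therefore controlled by the fluctuations of $R$, even when the bias is large.

## 3 Formal results

### 3.1 Variance estimation

We consider three settings. The first is implied by the hypotheses stated with the theorems of GCMHF. In each, $q_N$ measures the strength of the prior.

**Assumption 3.1 (Fixed dimension).** The survey law, $T$ and $\Pi$ do not depend on $N$. The function $A$ is finite on $\mathbb R$, $\mathbb Ey^2<\infty$, $\mathcal I\succ0$, and $|x|\le M$ in the survey and the target. The prior has a positive $C^3$ density $e^{-Q}$ near $\beta^*$ and integrates $\sup_{|x|\le M}|m(x^\top\beta)|$. Put $q_N=1$.

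**Assumption 3.2 (Sub-Gaussian regressors).** The model is logistic and $P=o(N)$.

- $\mathbb Exx^\top=I$, $|\beta^*|\le C$, and $\|l^\top x\|_{\psi_2}\le C$ for all unit vectors $l$.
- $|T|(\mathbb R^P)\le C$ and $\int xx^\top d|T|\preceq CI$.
- The prior has a density $e^{-Q}$. On a ball $\mathcal B(\rho_0)$ of fixed radius, $Q$ is $C^3$ and $\|\nabla^kQ\|\le q_N=o(N)$ for $k=1,2,3$.
- Either $Q(\beta^*)-\inf Q=o(N)$, or $\Pi(\mathcal B(\rho))\ge e^{-o(N)}$ for each fixed $\rho>0$.

These conditions allow the prior $\mathcal N(0,\tau^2I)$ whenever $N\tau^2\to\infty$. If $|\beta^*|\ge c$, they also allow $\mathcal N(0,\tau^2I/P)$ with a fixed inverse gamma prior on $\tau^2$.

**Assumption 3.3 (Area effects).** The model is logistic with $\eta=z^\top\gamma+u_s$. Here $s\in\{1,\dots,J\}$ with $J=o(N)$, and $z\in\mathbb R^d$ with $d\ge0$ fixed. We use the coordinates $\beta=(\gamma,u/\sqrt J)$ and $x=(z,\sqrt J\,\mathbf 1_s)$, where $\mathbf 1_s$ is the $s$th basis vector.

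- For all $j$, $c\le J\,\mathbb P(s=j)\le C$ and $\mathbb E[(1,z)(1,z)^\top\mid s=j]\succeq cI$.
- $|z|\le C$ in the survey and the target, and $|\gamma^*|+\max_j|u_j^*|\le C$.
- The masses $T_j=|T|(s=j)$ satisfy $J\sum_jT_j^2\le C$.
- The prior on $\gamma$ has a fixed positive $C^3$ density with finite second moment. Independently of $\gamma$, the $u_j$ are IID $\mathcal N(\alpha,\tau^2)$ given $(\alpha,\tau)$.
- Either $(\alpha,\tau)$ is fixed and known, or $(\alpha,\log\tau)$ has a fixed positive density $h$ with bounded continuous derivatives of orders $0$ to $3$. In the second case, $\alpha^2+\tau^2$ has finite prior mean, $J/\log N\to\infty$, and the empirical variance of the $u_j^*$ is at least $c$.

Half-normal and half-$t_3$ priors on $\tau$ are allowed. The condition on $T$ only fixes its scale. If a nonnegative target is rescaled so that $J\sum_jT_j^2=1$, then $V_N\asymp1$, because $|e|\ge c$ and $|\nabla g(\beta^*)|\asymp1$. This includes a target consisting of one area.

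Some conclusions need slightly more.

**Assumption 3.4.** $P\log N=o(N)$. Under Assumption 3.3, also $\max_jT_j\le C/J$.

**Theorem 3.1.** *Let one of Assumptions 3.1–3.3 hold.*

*(a) In probability, $\|w-w^*\|_N\to0$ and $\hat V-V_N\to0$.*

*(b) Under Assumption 3.2 or 3.3,*
$$\sqrt N(\hat\mu-\mathbb E\hat\mu)-\frac1{\sqrt N}\sum_iw_i^*e_i\to0\quad\text{in }L^2.$$
*Consequently, if $\liminf V_N>0$,*
$$\frac{\hat V}{N\operatorname{Var}(\hat\mu)}\xrightarrow{\ p\ }1,\qquad \frac{\sqrt N(\hat\mu-\mathbb E\hat\mu)}{\sqrt{\hat V}}\xrightarrow{\ d\ }\mathcal N(0,1).$$

*(c) If Assumption 3.4 also holds, then*
$$\hat\mu=g(\beta^*)+\frac1N\sum_iw_i^*e_i+O_p\Big(\frac{P+q_N}{N}\Big).$$

The proof is in Appendix B. Part (c) permits centering at $g(\beta^*)$, as in GCMHF, whenever $P+q_N=o(\sqrt N)$.

### 3.2 Covariate balance

A perturbation $r\in\mathbb R^N$ enters the posterior only through $X^\top r$, so we measure its size through that vector.

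**Definition 3.1.** Under Assumption 3.1 or 3.2, $r$ is *$\delta_0$-admissible* if $|X^\top r|\le\delta_0N$. Under Assumption 3.3, it is $\delta_0$-admissible if
$$\Big|\sum_ir_iz_i\Big|\le\delta_0N\qquad\text{and}\qquad\max_j\Big|\sum_{i:s_i=j}r_i\Big|\le\delta_0N/J.$$

**Theorem 3.2.** *Let one of Assumptions 3.1–3.3 hold, together with Assumption 3.4. There are constants $\delta_0,C>0$ such that, with probability tending to one, for every $\delta_0$-admissible $r$ the estimate $\hat\mu(Y+r)$ exists and*
$$\Big|\hat\mu(Y+r)-\hat\mu(Y)-\frac1N\sum_iw_ir_i\Big|\le C\,\Big|\frac{X^\top r}{N}\Big|^2.$$

The proof is in Appendix C.

The right side is at most a constant times $\|r\|_N^2$. In particular, the error is $O(\delta^2)$ simultaneously for all vectors with $|r_i|\le\delta\le c$. The same holds for small multiples of any class of functions whose sample correlations with $x$ are uniformly bounded, with no restriction on its entropy.

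The theorem also applies directly to binary datasets. Under Assumption 3.3, flipping at most a small fraction $\delta$ of the responses in each area, in any pattern, gives an error of $O(\delta^2)$.

### 3.3 Examples: the ranges are sharp

Take $d=0$, equally likely areas, $T$ uniform over areas, and the prior $u_j\sim\mathcal N(0,\tau^2)$. Let $y$ be independent of the area, and put $n=N/J$. Appendix A proves the following claims.

**Example 3.1 (Variance).** Let $y$ be a fair coin. For every fixed integer $n\ge1$ there is a $\tau$ such that $\limsup\mathbb E\hat V<\lim N\operatorname{Var}(\hat\mu)$. Thus $\hat V$ can be inconsistent at an arbitrarily small fixed ratio $P/N$.

**Example 3.2 (Balance).** Let $y$ be a fair coin and $\tau=1$. If $n\to\infty$ and $n\le\frac12\log J$, the conclusion of Theorem 3.2 fails for all $\delta_0$ and $C$.

**Example 3.3 (Centering).** Let $\mathbb P(y=1)=m(1)$, $\tau=1$ and $n\to\infty$. Then $\mathbb E\hat\mu-g(\beta^*)\sim-J/N$. Centering at $g(\beta^*)$ therefore requires $J=o(\sqrt N)$.

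## 4 Discussion and open questions

MrPlew variances remain valid well beyond the range in which the posterior is approximately Gaussian. When $\sqrt N\lesssim P\ll N$, they describe variability correctly, but intervals built from them need not cover $g(\beta^*)$.

Several cases remain open. In growing dimension we treat only the logistic model, and Assumption 3.3 has only one factor with many levels. It also excludes an estimated variance component whose true value is near zero. Our counterexamples use area effects, so they do not show that the logarithm in Theorem 3.2 is necessary for sub-Gaussian regressors.

## Appendix A. Details of the examples

We use the standard inequalities (B.1) and (B.3), stated below.

Consider an area with $k$ respondents and response total $S\in[0,k]$. The posterior of its effect is proportional to $\exp\{Su-kA(u)-u^2/2\tau^2\}$. Let $\bar u_k(S)$ and $\psi_k(S)$ be the posterior means of $u$ and $m(u)$. Then $\hat\mu$ is the average of $\psi_k(S)$ over areas, and the weight in an area is $n\psi_k'(S)$.

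The derivative $\bar u_k'(S)$ is the posterior variance, which is at most $\tau^2$. For $k\ge1$, integration by parts gives
$$\psi_k(S)=\frac{S-\bar u_k(S)/\tau^2}{k},\qquad\text{so}\qquad 0\le\psi_k'(S)\le\frac1k.\tag{A.1}$$
The mode $\hat u$ satisfies $|\hat u|\le k\tau^2e^{-|\hat u|}$. Hence (B.3) gives
$$|\bar u_k(S)|\le1+2\tau+\log(1+k\tau^2).\tag{A.2}$$

**Example 3.1.** Given the area sizes, the fitted values in different areas are independent, and by symmetry each has mean $1/2$. With $k\sim\operatorname{Poisson}(n)$, it follows that
$$N\operatorname{Var}(\hat\mu)\to n\,\mathbb E\big(\psi_k(S)-\tfrac12\big)^2,\qquad
\limsup\mathbb E\hat V\le n\,\mathbb E\Big[k^{-2}\sum_{i\le k}(y_i-\psi_k(S))^2;\,k\ge1\Big].$$
By (A.1) and (A.2), $\psi_k(S)\to S/k$ as $\tau\to\infty$. By bounded convergence, the two right sides tend to $n\mathbb E[1/(4k);k\ge1]$ and $n\mathbb E[(k-1)/(4k^2);k\ge1]$. The second is strictly smaller. Since $\hat V\ge0$, Fatou's lemma rules out consistency for large $\tau$.

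**Example 3.2.** With probability tending to one, at least half the areas have $n/2\le k\le2n$. Given the sizes, each of these independently has $S=k$ with probability at least $4^{-n}\ge J^{-0.7}$. So one of them does, with probability tending to one.

Put $r_i=-k^{-1/2}$ in that area and $r_i=0$ elsewhere. This vector is eventually admissible, and $|X^\top r/N|^2\le2/N$. By (A.1), the linearization error is
$$\frac1{Jk}\big|\bar u_k(k)-\bar u_k(k-\sqrt k)-\sqrt k\,\bar u_k'(k)\big|.$$
Since $m'\le1-m$, (B.3) and (A.1) give $\bar u_k'(k)\ge1/(1+\bar u_k(k))$. By (A.2), the error is at least $c\sqrt n/(N\log n)$, which is not $O(1/N)$.

**Example 3.3.** Let $k\sim\operatorname{Bin}(N,1/J)$. By (A.1), the bias is $-\mathbb E[\bar u_k(S)/k;\,k\ge1]+O(e^{-n})$. In probability, $k/n\to1$ and $\bar u_k(S)\to1$. Outside an event of probability $Ce^{-cn}$, both $n/k$ and $|\bar u_k(S)|$ are bounded. On that event, $|\bar u_k(S)|/k\le C$ by (A.2). The bias is therefore $-(1+o(1))/n$.

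## Appendix B. Proof of Theorem 3.1

Throughout, $N$ is large. *High probability* means probability $1-O(N^{-10})$. A quantity is *negligible* if it is $O(N^{-k})$ for every fixed $k$.

### B.1 Preliminaries and a reduction

Let $\nu\propto e^{-U}$ on a convex set, with $\nabla^2U\succeq\lambda I$. The Brascamp–Lieb inequality states that
$$\operatorname{Var}_\nu f\le E_\nu[\nabla f^\top(\nabla^2U)^{-1}\nabla f]\le\lambda^{-1}E_\nu|\nabla f|^2.\tag{B.1}$$
The logarithmic Sobolev inequality gives, for $p\ge2$,
$$\log E_\nu e^{f-E_\nu f}\le\frac{\operatorname{Lip}(f)^2}{2\lambda},\qquad \|f-E_\nu f\|_{L^p(\nu)}\le\sqrt{p/\lambda}\,\|\nabla f\|_{L^p(\nu)}.\tag{B.2}$$
See Bakry, Gentil and Ledoux (2014) and Aida and Stroock (1994). On all of $\mathbb R^P$, the identity $E_\nu[(\beta-\beta_0)\nabla U^\top]=I$ implies, for every $\beta_0$,
$$\operatorname{Cov}_\nu(\beta)\succeq(E_\nu\nabla^2U)^{-1},\qquad E_\nu|\beta-\beta_0|^2\le\frac{2P}\lambda+\frac{|\nabla U(\beta_0)|^2}{\lambda^2}.\tag{B.3}$$

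Let $\hat\mu_{-1}$ be the estimate without observation 1, and put $D=N(\hat\mu-\hat\mu_{-1})$.

**Lemma B.1.** *Under Assumption 3.2 or 3.3, $|a|\le C$, and parts (a) and (b) of Theorem 3.1 follow from*
$$\|w-w^*\|_N+\|w^*(\hat y-m(\eta^*))\|_N\xrightarrow{\ p\ }0,\qquad \mathbb E(D-w_1^*e_1)^2\to0.\tag{B.4}$$

*Proof.* Under Assumption 3.2, Cauchy–Schwarz gives $\mathbb E[(l^\top x)^2;|\eta^*|>M]\le1/2$ for unit $l$ and large $M$. Under Assumption 3.3, $\eta^*$ is bounded and $cI\preceq\mathbb Exx^\top\preceq CI$. In both cases $\mathcal I\succeq cI$ and $|\nabla g|\le C$, so $|a|\le C$.

Under Assumption 3.2 it follows that $\mathbb Ew^{*4}\le C$. Under Assumption 3.3, write $w^*=a_\gamma^\top z+a_s$. The equation for area $j$ in $\mathcal Ia=\nabla g(\beta^*)$ reads $\mathbb E[m'(\eta^*)w^*;s=j]=\int_{s=j}m'(\eta^*)\,dT$. Therefore
$$|a_j|\le Ck_j,\qquad k_j:=1+JT_j,\qquad \sum_jk_j^2\le CJ,$$
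and $\mathbb Ew^{*4}\le CJ$.

In both cases $\mathbb Ew^{*4}=o(N)$, $|e|\le1$ and $\mathbb E[w^*e]=0$. Thus the sample variance of $w_i^*e_i$ is $V_N+o_p(1)$, and Lyapunov's condition holds if $V_N\ge c$. The first limit in (B.4) gives $\|w(y-\hat y)-w^*e\|_N\to0$, which proves (a).

The Efron–Stein inequality states that $\operatorname{Var}F\le\sum_i\mathbb E(F-F_i)^2$ whenever $F_i$ does not depend on observation $i$ (Boucheron et al., 2013, Theorem 3.1). It gives
$$N\operatorname{Var}\Big(\hat\mu-\frac1N\sum_iw_i^*e_i\Big)\le\mathbb E(D-w_1^*e_1)^2,$$
which proves (b). ∎

Let $\nu'$ be a posterior built from observations $2,\dots,N$. Adding $\xi=(x,y)$ multiplies its density by
$$f_\xi(\eta)=e^{y\eta-A(\eta)}\big/E_{\nu'}e^{y\eta-A(\eta)}.$$
This changes the mean of $g$ by $\operatorname{Cov}_{\nu'}(g,f_\xi)$. Since $f_\xi'=(y-m)f_\xi$, identity (2.1) becomes
$$N\operatorname{Cov}_{\nu'}(g,f_\xi)-w^*(x)e=w^*(x)E_{\nu'}\big[f_\xi\,(m(\eta^*)-m(\eta))\big]+N\operatorname{Cov}_{\nu'}(R,f_\xi).\tag{B.5}$$

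All estimates below apply equally to a sample of size $N-1$. Since $|g|\le C$, the variable $D-w_1^*e_1$ has $L^4$ norm $O(N)$. We may therefore ignore events of probability $O(N^{-10})$ in (B.4).

### B.2 Area effects

Let Assumption 3.3 hold. Fix a small $\rho>0$ and put $\kappa=c_0\rho$ for a small constant $c_0$. Unsubscripted constants do not depend on $\rho$.

Write $i\in j$ if $s_i=j$. Let $n_j$ be the size of area $j$, and put $n=N/J$ and $\bar n_j=n+n_j$. Define functions of $(\gamma,u_j)$ by
$$L_j=\sum_{i\in j}\{A(\eta_i)-y_i\eta_i\},\qquad R_j=\int_{s=j}m(\eta)\,dT-\frac1N\sum_{i\in j}w_i^*m(\eta_i).$$
Call area $j$ *good* if
$$n_j\le Cn,\qquad\sum_{i\in j}(1,z_i)(1,z_i)^\top\succeq cnI,\qquad\Big|\sum_{i\in j}e_i\Big|\le\kappa n,\qquad|\partial_{u_j}R_j(\beta^*)|\le\frac{\kappa k_j}J.$$
Otherwise call it *bad*.

**Lemma B.2.** *For each $j$, $\mathbb E[\bar n_j^7;\,j\text{ bad}]\le Cn^7e^{-c\kappa^2n}$. With high probability,*
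$$\sum_{j\text{ bad}}\bar n_j^7\le J,\qquad\Big|\sum_ie_iz_i\Big|\le\kappa N,\qquad\Big|\sum_j\nabla_\gamma R_j(\beta^*)\Big|\le\kappa.\tag{B.6}$$
*If $n/\log N\to\infty$, then with high probability every area is good.*

*Proof.* The score sums and the derivatives of $R_j$ and $\sum_jR_j$ above have mean zero, by the definitions of $\beta^*$ and $a$. Bernstein's inequality gives $\mathbb P(j\text{ bad})\le Ce^{-c\kappa^2n}$. Cauchy–Schwarz gives the first claim, and a union bound gives the last. Bernstein's inequality also gives the last two parts of (B.6), because $w_i^*$ has bounded second moment and $|w_i^*|\le C\sqrt J$.

It remains to bound the sum over bad areas when $n<\log^2N$. With high probability, all $n_j\le\log^3N$. Cap the $n_j$ in the summands at this value. The capped sum has mean $o(J)$, and changing one observation changes it by at most a power of $\log N$. Since $J\ge N/\log^2N$, the bounded differences inequality finishes the proof. ∎

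Write the $\mathcal N(\alpha,\tau^2)$ density as $\varphi_\zeta(u)=\exp\{\zeta^\top\mathsf t(u)-\Phi(\zeta)\}$, where $\mathsf t(u)=(u,u^2)$. Put $\theta=(\gamma,\zeta)$. If the hyperparameters are known, omit $\zeta$ throughout. Given $\theta$, the area effects are independent under the posterior. Let $\Gamma(t)=\min(t^2,t)$.

**Lemma B.3.** *There is a compact convex set $Z$ of natural parameters, independent of $\rho$, for which the following hold on (B.6).*

1. *The posterior integral of $1+|\beta|^2$ over $\{|\gamma-\gamma^*|>\rho/2\}\cup\{\zeta\notin Z\}$ is negligible.*
2. *Let $\theta\in\Theta:=\{|\gamma-\gamma^*|\le\rho\}\times Z$. The conditional law of each $u_j$ is $c$-strongly log-concave, with mode $|\hat u_j|\le\log\bar n_j+C$. In a good area, $|\hat u_j-u_j^*|\le C\rho$ and the conditional density is at most*
$$C\sqrt n\exp\{-cn\Gamma(|u-\hat u_j|)\}.\tag{B.7}$$

*If every area is good, these conclusions hold uniformly for $Y+r$ with $r$ $\kappa$-admissible.*

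*Proof.* **The fixed effects.** Put $\Delta_j=|(\gamma-\gamma^*,u_j-u_j^*)|$. Since $\eta^*$ is bounded,
$$A(\eta)-A(\eta^*)-m(\eta^*)(\eta-\eta^*)\ge\frac{c(\eta-\eta^*)^2}{1+|\eta-\eta^*|}.$$
The sum of the right side over a good area is at least $cn\Gamma(\Delta_j)$. By (B.6), the sum of $e_i(\eta_i-\eta_i^*)$ over all good areas is at most $C\kappa n\sum_{\rm good}\Delta_j$. In a bad area, $L_j\ge0$ and $L_j(\beta^*)\le Cn_j$. Hence
$$\sum_j\{L_j(\beta)-L_j(\beta^*)\}\ge n\sum_{j\text{ good}}\{c\Gamma(\Delta_j)-C\kappa\Delta_j\}-CJ.$$
If $|\gamma-\gamma^*|>\rho/2$ and $c_0$ is small, this is at least $c\rho^2N$. On $\{\max_j\Delta_j\le\rho'\}$ the left side is at most $C\rho'N$, and this set has prior mass at least $e^{-C_{\rho'}J}$. Take $\rho'$ to be a small multiple of $\rho^2$. Since the prior has bounded second moment, the integral over $|\gamma-\gamma^*|>\rho/2$ is at most $e^{-c_\rho N}$.

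**The conditional laws.** Let $|\gamma-\gamma^*|\le\rho$. In a good area, $L_j$ is convex in $u$, with slope $O(\rho n)$ at $u_j^*$. Its curvature is at most $Cn$ everywhere, and at least $cn$ within distance 1 of $u_j^*$. So the probability density $l_j\propto e^{-L_j}$ has its mode within $C\rho$ of $u_j^*$ and satisfies (B.7) about that mode. For $\zeta$ in a compact set, the prior adds $O(1)$ to this slope and curvature. The conditional posterior therefore has the same properties.

In any area the mode solves $(\hat u_j-\alpha)/\tau^2=\sum_{i\in j}\{y_i-m(z_i^\top\gamma+\hat u_j)\}$. The right side lies between $-Cn_je^{\hat u_j}$ and $Cn_je^{-\hat u_j}$. This gives $|\hat u_j|\le\log\bar n_j+C$.

**The hyperparameters.** Given such a $\gamma$, the likelihood of $\zeta$ is proportional to
$$\prod_{j\text{ good}}\int l_j\varphi_\zeta\ \prod_{j\text{ bad}}\int e^{-L_j}\varphi_\zeta.$$
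This is at least $e^{-CJ}$ on $\{|\alpha|\le1,\ 1\le\tau\le2\}$. The bad factors are at most 1. We show that, for each $\varepsilon>0$, the product of the good factors is at most $\varepsilon^J$ outside some compact set.

Each good factor is at most $K:=\min(1/\tau,C\sqrt n)$. The $u_j^*$ are bounded and have empirical variance at least $c$. So there is a fixed $t>0$ such that, for every $\alpha$, at least $cJ$ good areas satisfy $|u_j^*-\alpha|\ge2t$. For these areas, splitting the integral at $|u-u_j^*|=t$ gives
$$\int l_j\varphi_\zeta\le\tau^{-1}\exp\{-(|u_j^*-\alpha|-t)^2/2\tau^2\}+e^{-cn}.$$
There are three cases.

- If $\tau$ is small, the product is at most $K^J(Ce^{-cK^2})^{cJ}$, with $K$ large.
- If $\tau$ is large, the product is at most $\tau^{-J/2}$.
- If $\tau$ is in the remaining range and $|\alpha|$ is large, the last display makes every good factor arbitrarily small.

This gives the required compact set, and we take $Z$ to be its convex hull. The bounds survive the removal of one factor. Inserting $u_j^2$ replaces one factor by at most $C\sqrt n(\alpha^2+\tau^2)$. The integral over $\zeta\notin Z$ is thus at most $C\sqrt n\,e^{-J}$, which is negligible.

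Finally, if every area is good, a $\kappa$-admissible perturbation only doubles the bounds on the score sums. The same proof applies. ∎

Let $\nu^\circ$ be the joint posterior conditioned on $\theta\in\Theta$. By Lemma B.3, using it changes $\hat\mu$, $w_i$ and $\hat y_i$ negligibly. Define $R$ from the joint negative log density $U(\beta,\zeta)$.

Identity (2.1) holds under $\nu^\circ$ up to a negligible error, for $f(\eta)=\eta$ and for $f=f_\xi$. To see this, integrate by parts against a smooth cutoff in $\gamma$ that equals 1 for $|\gamma-\gamma^*|\le\rho/2$ and vanishes near $|\gamma-\gamma^*|=\rho$. The error terms are supported on a set of negligible mass and have second moments polynomial in $N$.

**Lemma B.4.** *Let (B.6) hold, and let $f$ be a 1-Lipschitz function of $z^\top\gamma+u_j$ with $|z|\le C$. Then*
$$N|\operatorname{Cov}_{\nu^\circ}(R,f)|\le\begin{cases}C\rho k_j&\text{if }j\text{ is good},\\ Ck_j\bar n_j^2&\text{if }j\text{ is bad}.\end{cases}$$

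*Proof.* Put $\tilde R_j=R_j-a_j(u_j-\alpha)/(N\tau^2)$. Then $R-\sum_j\tilde R_j$ depends only on $\gamma$ and has gradient $O(1/N)$. In a good area the second derivatives of $R_j$ are $O(k_j/J)$, so
$$|\partial_{u_j}\tilde R_j|\le Ck_j(\rho+|u_j-u_j^*|)/J.$$
In any area, the derivatives of $\tilde R_j$ in $\gamma$ and $u_j$ are $O(k_j\bar n_j/N)$.

Write $E_j$ and $\operatorname{Cov}_j$ for the law of $u_j$ given $\theta$. Using (B.7) in good areas and (B.1) in bad ones, we obtain these bounds, up to constants, on conditional standard deviations.

| | $\tilde R_j$ | $\nabla_\gamma L_j$ | $\mathsf t(u_j)$ | $f$ |
|---|---|---|---|---|
| good | $\rho k_j/(J\sqrt n)$ | $\sqrt n$ | $1/\sqrt n$ | $1/\sqrt n$ |
| bad | $k_j\bar n_j/N$ | $\bar n_j$ | $\bar n_j$ | $1$ |

**The marginal law of $\theta$.** Let $W$ be its negative log density. The priors on $\gamma$ and $\zeta$ contribute $O(1)$ to $\nabla^2W$. Area $j$ contributes the blocks
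$$\gamma\gamma:\ E_j\nabla_\gamma^2L_j-\operatorname{Cov}_j(\nabla_\gamma L_j),\qquad \gamma\zeta:\ \operatorname{Cov}_j(\nabla_\gamma L_j,\mathsf t),\qquad \zeta\zeta:\ \nabla^2\Phi-\operatorname{Cov}_j(\mathsf t).$$
By the first inequality in (B.1), the $\gamma\gamma$ block evaluated at a unit vector $l$ is at least
$$E_j\min_{t\in\mathbb R}\sum_{i\in j}m'(\eta_i)(z_i^\top l-t)^2.$$
This is nonnegative, and it is at least $cn$ in a good area. By the table and (B.6), the $\zeta\zeta$ blocks sum to at least $cJI$, and the cross blocks sum to $O(J)=o(\sqrt{NJ})$. Hence $\nabla^2W\succeq c\operatorname{diag}(NI,JI)$ on $\Theta$, and
$$\operatorname{Var}_{\nu^\circ}F(\theta)\le C\,E_{\nu^\circ}\big[|\nabla_\gamma F|^2/N+|\nabla_\zeta F|^2/J\big].\tag{B.8}$$

**Conditional means.** For a function $F(\theta,u_j)$,
$$\nabla_\gamma E_jF=E_j\nabla_\gamma F-\operatorname{Cov}_j(F,\nabla_\gamma L_j),\qquad\nabla_\zeta E_jF=E_j\nabla_\zeta F+\operatorname{Cov}_j(F,\mathsf t).$$
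Cauchy–Schwarz and (B.6) give $\sum_jk_j\le CJ$ and $\sum_{\rm bad}k_j\bar n_j^2\le CJ$. Put $\bar R=E[R\mid\theta]$. Comparing $\nabla_\gamma R_j$ with its value at $\beta^*$ and using the table, we get
$$|\nabla_\gamma\bar R|\le\kappa+\frac CN+C\sum_{\rm good}\frac{\rho k_j}J+C\sum_{\rm bad}\frac{k_j\bar n_j^2}N\le C\rho,$$
$$|\nabla_\zeta\bar R|\le C\sum_{\rm good}\frac{k_j}N+C\sum_{\rm bad}\frac{k_j\bar n_j^2}N\le\frac Cn.$$
So (B.8) gives $\operatorname{Var}_{\nu^\circ}\bar R\le C\rho^2/N$.

If $j$ is good, the two gradients of $E_jf$ are $O(1)$ and $O(1/n)$, so $\operatorname{Var}_{\nu^\circ}E_jf\le C/N$. If $j$ is bad, they are $O(\bar n_j)$, so this variance is at most $C\bar n_j^3/N$. Now apply Cauchy–Schwarz to both terms of
$$\operatorname{Cov}_{\nu^\circ}(R,f)=E_{\nu^\circ}\operatorname{Cov}_j(\tilde R_j,f)+\operatorname{Cov}_{\nu^\circ}(\bar R,E_jf).\qquad∎$$

**Proof of (a) and (b) under Assumption 3.3.** Take $f(\eta)=\eta$ in (2.1). Lemmas B.3 and B.4 bound
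$$|w_i-w_i^*|+|w_i^*|\,|\hat y_i-m(\eta_i^*)|$$
by $C\rho k_j$ in a good area and by $Ck_j\bar n_j^2$ in a bad one.

Next let $\nu'$ be the measure $\nu^\circ$ built from observations $2,\dots,N$. We have $-\log2-|\eta|\le y\eta-A(\eta)\le0$. Jensen's inequality therefore gives $|f_\xi'|\le f_\xi\le2\exp(E_{\nu'}|\eta|)$. This is at most $C$ if $\xi$ falls in a good area, and at most $C\bar n_j$ otherwise. The right side of (B.5) is accordingly bounded by $C\rho k_j$ or by $Ck_j\bar n_j^3$.

Observation 1 is independent of $\nu'$ and falls in area $j$ with probability at most $C/J$. Thus each of the three quantities in (B.4) has mean square, on the high-probability event, at most
$$\frac CJ\sum_jk_j^2\big(\rho^2+\mathbb E[\bar n_j^6;\,j\text{ bad}]\big)+o(1)\le C\rho^2+o(1).$$
Let $N\to\infty$ and then $\rho\to0$. ∎

### B.3 A strongly log-concave surrogate

Define
$$G_1=\frac1N\sum_ix_ie_i,\qquad G_2=\frac1N\sum_im'(\eta_i^*)w_i^*x_i-\nabla g(\beta^*),\qquad\omega(v)=\Big\|\frac1N\sum_i|v_i|x_ix_i^\top\Big\|.$$

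**Lemma B.5.** *Under Assumption 3.2, the following hold with high probability.*

1. *$\frac12NI\preceq X^\top X\preceq2NI$ and $\max_i|x_i|^2\le C(P+\log N)$.*
2. *$\sum_im'(\eta_i)x_ix_i^\top\succeq cNI$ throughout $\mathcal B(\rho_0)$.*
3. *If $\|v\|_N\le C$, then $\omega(v)\le C'(1+\|v\|_\infty P/N)$.*
4. *$|G_1|+|G_2|\le C\sqrt{(P+\log N)/N}$, $\|w^*\|_{4,N}\le C$, and $\|w^*\|_\infty\le C\sqrt{\log N}$.*

*Proof.* For a matrix with $k$ independent isotropic sub-Gaussian rows in $\mathbb R^P$, the singular values lie within $C\sqrt P+t$ of $\sqrt k$ with probability at least $1-2e^{-ct^2}$ (Vershynin, 2012, Theorem 5.39). This bounds $X^\top X$. A union bound also gives, for all nonempty sets $S$ of rows,
$$\Big\|\sum_{i\in S}x_ix_i^\top\Big\|\le C\{P+|S|\log(eN/|S|)\}.\tag{B.9}$$
Single rows complete item 1.

For item 2, at most $CN/M^2$ rows have $|\eta_i|>M$. For large fixed $M$, (B.9) shows that the remaining rows have Gram matrix at least $NI/4$.

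For item 3, use $|v_i|\le1+\sum_{k\ge0}2^{k+1}\mathbf 1\{|v_i|>2^k\}$. The $k$th level set has at most $CN4^{-k}$ elements. So (B.9) gives
$$\omega(v)\le2+C\sum_{k\ge0:\,2^k<\|v\|_\infty}2^k\{P/N+(k+1)4^{-k}\}.$$

For item 4, $G_1$ and $G_2$ are centered averages with sub-exponential projections. Apply Bernstein's inequality on a $1/2$-net of the sphere. The last two bounds follow from Rosenthal's inequality with a large fixed exponent and from a union bound. ∎

**Lemma B.6.** *Let Assumption 3.1 or 3.2 hold, or let Assumptions 3.3 and 3.4 hold. There are nonrandom $C^3$ functions $A^\sharp$ and $Q^\sharp$ for which*
$$U^\sharp=\sum_i\{A^\sharp(\eta_i)-y_i\eta_i\}+Q^\sharp,\qquad g^\sharp=\int(A^\sharp)'(\eta)\,dT$$
*have the following properties with probability tending to one. A superscript $\sharp$ marks quantities computed from this model.*

1. *Everywhere, $cNI\preceq\nabla^2U^\sharp\preceq CNI$. Also $X^\top X\preceq CNI$ and $\max_i|x_i|^2\le C(P+\log N)$.*
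2. *The second and third derivatives of $A^\sharp$ and $Q^\sharp/N$, and the first two derivatives of $g^\sharp$, are bounded by $C$. Near $\beta^*$, the two models agree up to an additive constant in $Q$.*
3. *For some $\delta_0>0$, uniformly over $\delta_0$-admissible $r$, the difference $\hat\mu(Y+r)-\hat\mu^\sharp(Y+r)$ and its first two derivatives in $b=X^\top r$ are negligible. So are the differences $\hat y_i-\hat y_i^\sharp$.*

*Under Assumption 3.2, $A^\sharp=A$ and these properties hold with high probability.*

*Proof.* **The prior.** In each setting, the first three derivatives of the negative log marginal prior $Q$ are $O(q_N)$ on a fixed ball $\mathcal B(\rho_0)$. Only unknown hyperparameters in Assumption 3.3 require an argument.

Let $\bar u$ and $\sigma$ be the empirical mean and standard deviation of $u$. Substitute $\alpha=\bar u+\sigma\alpha'$ and $\log\tau=\log\sigma+t'$. The marginal density of $u$ is then proportional to
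$$\sigma^{1-J}\,E\,h(\bar u+\sigma\alpha',\log\sigma+t'),$$
where $(\alpha',t')$ has density proportional to $\exp\{-Jt'-J(1+\alpha'^2)e^{-2t'}/2\}$. This pair tends to zero in probability. Moreover $E|\alpha'|^3\le C$, because $\alpha'$ has density proportional to $(1+\alpha'^2)^{-J/2}$.

For $(\bar u,\log\sigma)$ in a compact set, the expectation is therefore bounded below and has three bounded derivatives. In the coordinates $u/\sqrt J$, the mean $\bar u$ is a unit linear functional and $\sigma$ is the norm of an orthogonal projection. On a small fixed ball, $c\le\sigma\le C$. The three derivatives of $Q$ are thus $O(J)$.

**Construction.** Let $\chi$ be a smooth radial cutoff, equal to 1 on $\mathcal B(\rho_0/2)$ and supported inside $\mathcal B(\rho_0)$. Let $\Psi=\psi(|\Delta|)$, where $\psi$ vanishes on $[0,\rho_0/2]$ and $\psi''$ increases smoothly to the constant value 1 on $[\rho_0,\infty)$. Put
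$$Q^\sharp=\chi\cdot(Q-Q(\beta^*))+N\Psi.$$
Let $K=\mathcal B(\rho_0/2)$, except that under Assumption 3.3 we take
$$K=\{|\gamma-\gamma^*|\le\rho_0/4,\ \max_j|u_j-u_j^*|\le\rho_0/4\}\subset\mathcal B(\rho_0/2).$$

Under Assumption 3.2, put $A^\sharp=A$. In the other two settings, all linear predictors lie in a fixed interval when $\beta\in K$. Let $A^\sharp$ equal $A$ there, and extend it with second derivative in $[c,C]$ and bounded third derivative. In those two settings $cNI\preceq X^\top X\preceq CNI$ with probability tending to one, by the law of large numbers or Lemma B.2.

The likelihood supplies curvature $cN$ inside $\mathcal B(\rho_0)$, and $N\Psi$ supplies it outside. Both are convex everywhere, and the cutoff prior has Hessian $o(N)$. This proves items 1 and 2.

**Localization.** Let $K_t$ be the dilation of $K$ by $t$ about $\beta^*$. We claim that the true posterior integral of $1+|\Delta|^2$ outside $K_{1/2}$ is negligible, uniformly in admissible $r$. Under Assumption 3.1 we include the factor $1+\sup_{|x|\le M}|m(x^\top\beta)|$ in this integral.

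Under Assumption 3.3, every area is good with high probability. The claim follows from Lemma B.3 with small fixed $\rho$, because $Je^{-cn}$ is negligible.

In the other settings, let $L$ be the perturbed negative log likelihood. It is convex, its Hessian is of order $N$ on $\mathcal B(\rho_0)$, and $|\nabla L(\beta^*)|\le2\delta_0N$. For small fixed $\delta_0$ and $\rho'$, it follows that
$$L-L(\beta^*)\ge c_1N|\Delta|\ \text{ outside }K_{1/2},\qquad L-L(\beta^*)\le c_1N\rho_0/16\ \text{ on }\mathcal B(\rho').$$
The integral in question is therefore at most
$$Ce^{-c_1N\rho_0/16}\,\frac{\int e^{-c_1N|\Delta|/4}\,d\Pi}{\Pi(\mathcal B(\rho'))},$$
with the extra integrable factor in the numerator under Assumption 3.1. The ratio is at most $e^{o(N)}$ if $\Pi(\mathcal B(\rho'))\ge e^{-o(N)}$. It is also at most $e^{o(N)}$ if $Q(\beta^*)-\inf Q=o(N)$, since
$$\int e^{-c_1N|\Delta|/4}d\beta=\operatorname{vol}(\mathcal B(1))\,P!\,(4/c_1N)^P\le\operatorname{vol}(\mathcal B(\rho')).$$

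**Transfer.** The two posteriors agree conditionally on $K$. Hence $\log\{\nu^\sharp(K_1)/\nu^\sharp(K_{1/2})\}$ is negligible. A log-concave density defines a log-concave measure (Prékopa, 1973), so $t\mapsto\log\nu^\sharp(K_t)$ is concave. It follows that $\log\{\nu^\sharp(K_{N^2})/\nu^\sharp(K_1)\}$ is negligible too.

The set $K_{N^2}$ contains $\mathcal B(N)$, whose complement has negligible mass by (B.2) and (B.3). Thus $\nu^\sharp(K^c)$ is negligible. By Cauchy–Schwarz, so are the polynomial moments of $\nu^\sharp$ on $K^c$.

The derivatives in item 3 are the joint cumulants of $(g,\beta)$ and $(g,\beta,\beta)$. We shrink $\delta_0$ slightly so that differentiation under the integral is justified. These cumulants and the fitted values are polynomials in moments that we have just compared, which proves item 3. ∎

### B.4 Completion of the proof

We now work with the surrogate and drop the superscript $\sharp$. Put
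$$\epsilon=|G_1|+|G_2|+\sqrt{P/N}+q_N/N.$$
By (B.3) and the definition of $a$,
$$E_\nu|\Delta|^2\le C\epsilon^2,\qquad|\nabla R(\beta^*)|\le C\epsilon.\tag{B.10}$$
In all three settings of Lemma B.6, $\mathbb E(|G_1|^2+|G_2|^2)\le CP/N$. Under Assumption 3.2, $\epsilon$ is bounded with high probability by a deterministic sequence tending to zero.

**Part (a) under Assumptions 3.1 and 3.2.** Since $m'$ is bounded and Lipschitz,
$$|\nabla R(\beta)-\nabla R(\beta^*)|\le C|\Delta|+C\|w^*\|_{4,N}\|m'(\eta)-m'(\eta^*)\|_{4,N}\le C(|\Delta|+|\Delta|^{1/2}).$$
Thus (B.1) and (B.10) give
$$\operatorname{Var}_\nu R\le C\epsilon/N.\tag{B.11}$$
We have $w_i=x_i^\top\hat a$, where $\hat a=N\operatorname{Cov}_\nu(g,\beta)=a+N\operatorname{Cov}_\nu(R,\beta)$. Since $\operatorname{Cov}_\nu(\beta)\preceq CI/N$, it follows that $|\hat a-a|\le C\sqrt\epsilon$. Also $\|\hat y-m(\eta^*)\|_N\le C\epsilon$.

Under Assumption 3.2, these bounds and Hölder's inequality give the first limit in (B.4), because $|\hat y_i-m(\eta_i^*)|\le1$. Under Assumption 3.1, the weights and fitted values converge uniformly in $i$. Since $\mathbb Ee^2<\infty$, part (a) follows there too.

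The next lemma averages over the added observation. This avoids losing its norm, which is of order $\sqrt P$.

**Lemma B.7.** *Let Assumption 3.2 hold, and let $\nu'$ be a fixed $cN$-strongly log-concave measure. Suppose that smooth functions $F_\xi$ satisfy $E_{\nu'}F_\xi'(x^\top\beta)^2\le C$ for all $\xi$ in $\Xi=\{(x,y):|x|^2\le N\}$. Then, for any $G\in L^2(\nu')$ and $p\ge2$,*
$$\big\|\mathbf 1_\Xi\operatorname{Cov}_{\nu'}(G,F_\xi(x^\top\beta))\big\|_{L^p(\xi)}\le C\sqrt{p\operatorname{Var}_{\nu'}(G)/N}.$$

*Proof.* Let $p'\le2$ be the conjugate exponent. Take a bounded function $k$ supported on $\Xi$ with $\|k\|_{p'}\le1$, and put $H(\beta)=\mathbb E_\xi[k(\xi)F_\xi(x^\top\beta)]$. Since $\|l^\top x\|_p\le C\sqrt p$ for unit $l$, Hölder's inequality gives
$$|\nabla H(\beta)|\le C\sqrt p\,\|kF_\xi'(x^\top\beta)\|_{L^{p'}(\xi)}.$$
Minkowski's integral inequality then gives $\|\nabla H\|_{L^2(\nu')}\le C\sqrt p$. By (B.1), $|\operatorname{Cov}_{\nu'}(G,H)|\le C\sqrt{p\operatorname{Var}_{\nu'}(G)/N}$. Take the supremum over $k$. ∎

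**Part (b) under Assumption 3.2.** Let $\nu'$ be the surrogate posterior without observation 1, and compute $\epsilon$ from that sample. Observation 1 lies in $\Xi$ with high probability.

For $\xi\in\Xi$, the function $\log f_\xi$ is $\sqrt N$-Lipschitz in $\beta$ and has nonpositive mean. By (B.2), every fixed moment of $f_\xi$ under $\nu'$ is bounded. Since $|f_\xi'|\le f_\xi$, Lemma B.7 and (B.11) give
$$\mathbb E_\xi\big[\{N\operatorname{Cov}_{\nu'}(R,f_\xi)\}^2;\,\Xi\big]\le C\epsilon.$$
Put $d_\xi=E_{\nu'}[f_\xi(m(\eta^*)-m(\eta))]$. Then $|d_\xi|\le1$, and $d_\xi^2\le CE_{\nu'}(x^\top\Delta)^2$ on $\Xi$. Hence $\mathbb E_\xi[d_\xi^4;\Xi]\le C\epsilon^2$, and so $\mathbb E_\xi[w^{*2}d_\xi^2;\Xi]\le C\epsilon$. Substituting in (B.5) proves the second limit in (B.4).

**Part (c).** Under Assumption 3.4, $\omega(w^*)\le C$ with probability tending to one, either by Lemma B.5 or because $w^*$ is bounded. Hence $\|\nabla^2R\|\le C$ everywhere. Integration by parts gives $\hat\mu=E_\nu R$, so (B.10) yields $|\hat\mu-R(\beta^*)|\le C\epsilon^2$. Finally,
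$$R(\beta^*)=g(\beta^*)+\frac1N\sum_iw_i^*e_i+O(q_N/N),\qquad\epsilon^2=O_p\big((P+q_N)/N\big).$$
Lemma B.6 transfers all three conclusions to the original posterior. ∎

## Appendix C. Proof of Theorem 3.2

We continue to work with the surrogate.

**Lemma C.1.** *With probability tending to one, $|\hat a|\le C$ and $\omega(w)\le C$.*

*Proof.* By (B.1), $\operatorname{Var}_\nu g\le C/N$. This gives $|\hat a|\le C$ and $\|w\|_N\le C$. Under Assumption 3.1 the weights are therefore bounded. Under Assumptions 3.3 and 3.4 they are bounded by Lemma B.4, since every area is good and $k_j\le C$.

Under Assumption 3.2, take $\nu'$ and $f_\xi$ as in Section B.4, with $\xi$ equal to observation 1. Then
$$w_1=N\operatorname{Cov}_{\nu'}(g,F_\xi),\qquad F_\xi(\eta)=(\eta-E_{\nu'}[\eta f_\xi])\,f_\xi(\eta).$$
On $\Xi$, all fixed moments of $f_\xi$ and of $\eta-E_{\nu'}\eta$ are bounded, by (B.2). So $E_{\nu'}F_\xi'^2\le C$. Apply Lemma B.7 with $p=\log N$, followed by Markov's inequality. This gives $\mathbb P(|w_1|>C\sqrt{\log N})=O(N^{-2})$. A union bound and item 3 of Lemma B.5 finish the proof. ∎

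Let $\nu_b\propto e^{b^\top\beta}\nu$. This is the posterior for $Y+r$ when $b=X^\top r$. Its potential $U_b$ satisfies $\nabla^2U_b\succeq\lambda I$ with $\lambda=cN$. Moreover, for all $b$, $\beta$ and $v$,
$$\|\nabla^3U_b(\beta)[v]\|\le C\lambda\big(\max_i|x_i^\top v|+|v|\big).\tag{C.1}$$

**Lemma C.2.** *Let $P\log N=o(N)$. Suppose that $f\in C^2$, $\|\nabla^2f\|\le1$ and $\operatorname{Cov}_{\nu_b}(f,\beta)=0$. Then, for every $l\in\mathbb R^P$,*
$$\big|\operatorname{Cov}_{\nu_b}\big(f,\{l^\top(\beta-E_{\nu_b}\beta)\}^2\big)\big|\le2|l|^2/\lambda^2.$$

*Proof.* Consider the diffusion $d\beta_t=-\nabla U_b(\beta_t)\,dt+\sqrt2\,dW_t$, with semigroup $\mathsf P_t$ and invariant law $\nu_b$. Its Jacobian $M_{s,t}=\partial\beta_t/\partial\beta_s$ solves $\partial_tM_{s,t}=-\nabla^2U_b(\beta_t)M_{s,t}$. Hence $\|M_{s,t}\|\le e^{-\lambda(t-s)}$. Writing $E_\beta$ for expectation over paths started at $\beta$, define
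$$v(\beta)=\int_0^\infty\nabla\mathsf P_tf(\beta)\,dt=\int_0^\infty E_\beta[M_{0,t}^\top\nabla f(\beta_t)]\,dt.$$
Integrating the identity $\frac d{dt}E_{\nu_b}[F\,\mathsf P_tf]=-E_{\nu_b}[\nabla F^\top\nabla\mathsf P_tf]$ gives
$$\operatorname{Cov}_{\nu_b}(f,F)=E_{\nu_b}[v^\top\nabla F]\tag{C.2}$$
for polynomials $F$. Taking $F$ linear shows that $E_{\nu_b}v=0$.

The second derivative of the flow in a direction $k$ is
$$-\int_0^tM_{s,t}\,\nabla^3U_b(\beta_s)[M_{0,s}k,M_{0,s}k]\,ds.$$
Differentiate $v$, exchange the two time integrals, and apply the Markov property at time $s$. The symmetric matrix $B=\nabla v$ then satisfies
$$B(\beta)=\int_0^\infty E_\beta\Big[M_{0,t}^\top\big(\nabla^2f-\nabla^3U_b[v]\big)(\beta_t)\,M_{0,t}\Big]dt.$$
These operations are justified because both derivatives of the flow decay exponentially, $\nabla f$ grows at most linearly, and $\sup_tE_\beta|\beta_t|$ grows at most linearly in $\beta$. For the same reasons, $v$ and $B$ grow at most linearly, so they lie in every $L^p(\nu_b)$.

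Let $p=\log N$, and let $\Lambda$ be the $L^p(\nu_b)$ norm of $\|B\|$. Since $\mathsf P_t$ contracts $L^p(\nu_b)$, (C.1) gives
$$\Lambda\le\frac1{2\lambda}+C\,\big\|\max_i|x_i^\top v|+|v|\big\|_{L^p(\nu_b)}.$$
Because $v$ has mean zero, (B.2) applies to each $x_i^\top v$ and to each coordinate of $v$. Using $N^{1/p}=e$, we obtain
$$\big\|\max_i|x_i^\top v|+|v|\big\|_{L^p(\nu_b)}\le\big(e\max_i|x_i|+\sqrt P\big)\sqrt{p/\lambda}\;\Lambda\le C\sqrt{\frac{(P+\log N)\log N}{N}}\;\Lambda.$$
The coefficient of $\Lambda$ tends to zero, and $\Lambda$ is finite. Therefore $\Lambda\le1/\lambda$.

By (C.2), the covariance in the lemma equals $2\operatorname{Cov}_{\nu_b}(l^\top\beta,l^\top v)$. By (B.1), its absolute value is at most $2|l|^2\Lambda/\lambda$. ∎

**Proof of Theorem 3.2.** Put $\hat R=g-N^{-1}\hat a^\top\nabla U$, where $U$ is the unperturbed potential. Lemmas B.6 and C.1 give $\|\nabla^2\hat R\|\le C$. Integration by parts gives $E_{\nu_b}\nabla U=b$ and $\operatorname{Cov}_{\nu_0}(\hat R,\beta)=0$. For $b=X^\top r$, it follows that
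$$\hat\mu(Y+r)-\hat\mu(Y)-\frac1N\sum_iw_ir_i=E_{\nu_b}\hat R-E_{\nu_0}\hat R.\tag{C.3}$$

We join $\nu_0$ to $\nu_b$ by a path along which the posterior mean moves linearly. By (B.1) and (B.3), $\Sigma_b=\operatorname{Cov}_{\nu_b}(\beta)$ satisfies $cI/N\preceq\Sigma_b\preceq CI/N$ for all $b$. Thus $b\mapsto E_{\nu_b}\beta$ is the gradient of a smooth strongly convex function, and is a diffeomorphism of $\mathbb R^P$.

Put $k=E_{\nu_b}\beta-E_{\nu_0}\beta$, so that $|k|\le C|b|/N$. Choose $b(t)$ with $E_{\nu_{b(t)}}\beta=E_{\nu_0}\beta+tk$. Write $\mathcal K$ for the third joint cumulant under $\nu_{b(t)}$, and $\Sigma=\Sigma_{b(t)}$. Differentiating twice gives
$$\Sigma\dot b=k,\qquad\Sigma\ddot b=-\mathcal K(\beta,\dot b^\top\beta,\dot b^\top\beta).$$
The function $\phi(t)=E_{\nu_{b(t)}}\hat R$ therefore satisfies $\phi'(0)=0$ and
$$\phi''(t)=\mathcal K(\hat R-l_t^\top\beta,\ \dot b^\top\beta,\ \dot b^\top\beta),\qquad l_t=\Sigma^{-1}\operatorname{Cov}_{\nu_{b(t)}}(\beta,\hat R).$$
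The function $\hat R-l_t^\top\beta$ is uncorrelated with $\beta$ and has the same Hessian as $\hat R$. Lemma C.2 gives
$$|\phi''(t)|\le C|\dot b|^2/N^2\le C|k|^2\le C|b|^2/N^2.$$
Together with (C.3), this proves the theorem for the surrogate, for every $b$.

The admissible set is convex and contains zero. On it, Lemma B.6 shows that the Hessians in $b$ of the original and surrogate estimates differ by at most $N^{-2}$. By Taylor's formula, their linearization errors differ by at most $|b|^2/N^2$. This proves the theorem for the original posterior. ∎
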